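# The Kuniba–Nakanishi dilogarithm conjecture via the abelian Chern–Simons line bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1992 Kuniba and Nakanishi conjectured that the scaling dimensions of parafermion conformal field theories are given, modulo integers, by sums of dilogarithms of specialized Kirillov–Reshetikhin characters. We prove this for every simple Lie algebra, every level and every integrable highest weight, including the weights at which the sum is defined only as a limit. Following Freed and Neitzke, we treat the dilogarithm as a flat section of the abelian Chern–Simons line bundle. The identity comes from comparing the values of one flat section on two Lagrangian submanifolds.

## 1. Introduction

### 1.1 The conjecture

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$, with dual Coxeter number $h$, highest root $\theta$ and Weyl vector $\rho$. Identify the Cartan subalgebra $\mathfrak h$ with its dual by the invariant form with $(\theta|\theta)=2$. For $x\in\mathfrak h$ we write $|x|^2=(x|x)$, without complex conjugation.

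Let $\alpha_a$ and $\omega_a$ be the simple roots and fundamental weights, and put
$$t_a=2/|\alpha_a|^2,\qquad \alpha_a^\vee=t_a\alpha_a,\qquad \omega_a^\vee=t_a\omega_a,\qquad C_{ab}=(\alpha_a^\vee|\alpha_b).$$
Let $P,\Gamma,\Gamma^\vee$ be the weight, root and coroot lattices, and let $\Gamma^\vee_+=\sum_a\mathbb Z_{\ge0}\alpha_a^\vee$. We use the standard identities
$$\sum_{\alpha>0}(\alpha|x)\,\alpha=hx,\qquad (\rho|\theta)=h-1,\qquad |\rho|^2=\frac{h\dim\mathfrak g}{12}.\tag{1}$$

For $m\ge0$ let $Q^{(a)}_m\in\mathbb Z[P]$ be the character of the Kirillov–Reshetikhin (KR) module of highest weight $m\omega_a$. Put $Q^{(a)}_{-1}=0$. We regard characters as functions on $\mathfrak h$ through $e^\mu(x)=e^{(\mu|x)}$. By Nakajima and Hernandez [Nj, H], they satisfy the *Q-system* for $m\ge 0$:
$$\big(Q^{(a)}_m\big)^2=Q^{(a)}_{m-1}Q^{(a)}_{m+1}+\Pi^{(a)}_m(Q),\qquad
\Pi^{(a)}_m(Q)=\prod_{b:\,C_{ab}<0}\ \prod_{k=0}^{|C_{ab}|-1}Q^{(b)}_{\lfloor(|C_{ba}|m+k)/|C_{ab}|\rfloor}.\tag{2}$$
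Kuniba and Nakanishi [KN] define these characters by a fermionic formula. The two definitions agree by [H, DK].

Fix a level $\ell\ge1$. Put $\ell_a=t_a\ell$ and $J=\{(a,m):1\le m<\ell_a\}$. Let $P_\ell$ be the set of dominant $\Lambda\in P$ with $(\Lambda|\theta)\le\ell$. For $z\in\mathfrak h$ put
$$x_z=-\frac{2\pi i\,(z+\rho)}{\ell+h}.$$
Call $z$ *regular* if $Q^{(a)}_m(x_z)\ne0$ for all $a$ and $1\le m\le\ell_a$, and *singular* otherwise. For regular $z$, evaluating at $x_z$ gives numbers
$$f^{(a)}_m=1-\frac{Q^{(a)}_{m-1}Q^{(a)}_{m+1}}{(Q^{(a)}_m)^2}\in\mathbb C\setminus\{0,1\},\qquad (a,m)\in J.$$

We use the dilogarithm in the form
$$F(v)=\mathrm{Li}_2(1-e^v)=\int_0^v\frac{s\,ds}{e^{-s}-1}\ \in\ \mathbb C/4\pi^2\mathbb Z .$$
It is well defined because the residues of the integrand lie in $2\pi i\mathbb Z$. We have $F(0)=0$, and $F(v)\to\pi^2/6$ as $\operatorname{Re}v\to-\infty$ with $\operatorname{Im}v$ bounded. For $v\notin2\pi i\mathbb Z$ and $k\in\mathbb Z$,
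$$dF(v)=-v\,d\log(1-e^v),\qquad F(v+2\pi ik)=F(v)-2\pi ik\log(1-e^v).\tag{3}$$
To check the second formula, differentiate it and let $\operatorname{Re}v\to-\infty$.

A *branch* at a regular $z$ is a choice of logarithms $v^{(a)}_m$ of $1-f^{(a)}_m$ and $w_a$ of $Q^{(a)}_{\ell_a}/Q^{(a)}_{\ell_a-1}$. Given a branch, define $c$, $\lambda$ and $\mathcal N$ by
$$\frac{\pi^2}{6}\,c=\sum_{J}F\big(v^{(a)}_m\big)+\frac12\,v^{T}Kv,\qquad K^{mk}_{ab}=(\alpha_a|\alpha_b)\Big(\min(t_bm,t_ak)-\frac{mk}{\ell}\Big),\tag{4}$$
$$\lambda=\frac1{2\pi i}\sum_a\Big(\sum_{m=1}^{\ell_a-1}m\,v^{(a)}_m-\ell_aw_a\Big)\alpha_a,\tag{5}$$
$$c=\frac{\ell\dim\mathfrak g}{\ell+h}-r-24\big(\Delta^z_\lambda+\mathcal N\big),\qquad \Delta^z_\lambda=\frac{(z|z+2\rho)}{2(\ell+h)}-\frac{|\lambda|^2}{2\ell}.\tag{6}$$
Thus $\mathcal N\in\mathbb C/\mathbb Z$. The number $\ell\dim\mathfrak g/(\ell+h)-r$ is the parafermion central charge. The numbers $\Delta^\Lambda_\lambda$, for $\Lambda\in P_\ell$ and $\lambda\in\Lambda+\Gamma$, are the parafermion scaling dimensions modulo $\mathbb Z$.

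The *principal branch* is
$$v^{(a)}_m=\operatorname{Log}(1-f^{(a)}_m),\qquad w_a=\operatorname{Log}Q^{(a)}_{\ell_a}-\operatorname{Log}Q^{(a)}_{\ell_a-1},$$
where $-\pi<\operatorname{Im}\operatorname{Log}\le\pi$. On this branch we compute $F(v)$ along the segment $[0,v]$, so that (6) defines a complex number $\mathcal N_0(z)$.

This is the function $\mathcal N(z)$ of [KN, (12)–(14)]. There the sum (4) is written as $\sum\big[L(f)-\frac12(\log f-Kv)\,v\big]$, where $L(f)=\mathrm{Li}_2(f)+\frac12\log f\log(1-f)$ is the Rogers dilogarithm.

**Conjecture** ([KN, §3]; see also [KNS, Appendix D]). *Let $\Lambda\in P_\ell$. If $\Lambda$ is regular, then $\mathcal N_0(\Lambda)\in\mathbb Z$. If $\Lambda$ is singular, then $\mathcal N_0(z)$ converges to one of finitely many integers, depending on how the real regular point $z$ approaches $\Lambda$.*

### 1.2 Results

**Theorem 1.** *The conjecture holds for every $\mathfrak g$, every $\ell\ge1$ and every $\Lambda\in P_\ell$. More precisely:*

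1. *If $\Lambda$ is regular, then for every branch $\lambda\in\Lambda+\Gamma$ and*
$$c\equiv\frac{\ell\dim\mathfrak g}{\ell+h}-r-24\,\Delta^\Lambda_\lambda\pmod{24}.$$
*Every $\lambda\in\Lambda+\Gamma$ arises from some branch.*
2. *For arbitrary $\Lambda\in P_\ell$, the function $\mathcal N_0$ is bounded on the regular points of a complex neighbourhood of $\Lambda$. All its limit values as $z\to\Lambda$ are integers.*

We also prove the following symmetry, which was observed numerically in [KN] and assumed there.

**Theorem 2.** *For every $\mathfrak g$, every $\Lambda\in P_\ell$ and $-1\le m\le\ell_a+1$,*
$$Q^{(a)}_{\ell_a-m}(x_\Lambda)=e^{-2\pi i(\Lambda|\omega_a^\vee)}\ \overline{Q^{(a)}_m(x_\Lambda)} .$$
*In particular $Q^{(a)}_{\ell_a}(x_\Lambda)=e^{-2\pi i(\Lambda|\omega_a^\vee)}$ and $Q^{(a)}_{\ell_a+1}(x_\Lambda)=0$.*

### 1.3 Previous results

The weight $\Lambda=0$ corresponds to the central charge identity for the positive solution of the constant Y-system. That identity was proved by Kirillov in type $A$ [K1], by Nakanishi in simply laced type [Nk], and by Inoue, Iyama, Keller, Kuniba and Nakanishi in the remaining types [IIKKN].

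For nonzero weights the following was known.

- For $\mathfrak{sl}_2$, the conjecture is supported by the computation of Klümper and Pearce [KP], and Kirillov proved it in part [K3, §1.4]. Kirillov also evaluated the related real sums for $\mathfrak{sl}_n$ at multiples of $\rho$ [K2].
- Nahm and Keegan solved the underlying algebraic equations in types $A$ and $D$ [NK].
- Lee proved in simply laced type that all solutions give torsion elements of the Bloch group [L1]. This does not determine the values of the sums. See [L2] for results related to Theorem 2 in classical types.
- Mizuno recently identified the fixed points of the Y-system evolution on a braid variety with the spectrum of the fusion ring [M]. That paper, from October 2026, records the dilogarithm formula as a conjecture.

To my knowledge, the conjecture had not been proved for all levels and weights for any $\mathfrak g$ of rank greater than one. Theorem 1 treats all types by one argument. Like the conjecture, it does not specify the integer $\mathcal N_0(\Lambda)$.

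### 1.4 Method

Freed and Neitzke [FN] study the spin Chern–Simons line bundle over the moduli space $(\mathbb C^\times)^2$ of flat connections on a torus. On the Lagrangian curve $\mu_1+\mu_2=1$ it is flat with trivial holonomy. The dilogarithm is the ratio between the frame defined by a choice of logarithms and a flat section. Identities modulo $4\pi^2$ then follow by comparing flat sections, with no need to follow branch cuts.

We apply this idea to a $2r$-parameter family of solutions of (2). We pull back $r$ copies of the line bundle and subtract an elementary connection form. The result is flat with trivial holonomy, and the dilogarithm sum compares its flat section at two points. For $z=\Lambda$ these points lie on two explicit Lagrangians. The Lagrangians meet at the point corresponding to level zero, which fixes the constant.

The line bundle also appears in Deligne's work [D]. Lifting cluster transformations by dilogarithms is an idea found in [FG, APP]. In types $A$ and $D$, a parametrization of solutions by pairs of torus elements appears in [NK].

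## 2. The action of the Q-system

For integers $j$ and $e\ge1$, the numbers $\lfloor(j+k)/e\rfloor$ with $0\le k<e$ form the unique multiset of $e$ integers that have sum $j$ and differ by at most one. In particular, the system (2), taken over all $m\in\mathbb Z$, is invariant under $m\mapsto-m$.

Fix $n\ge1$. In this section $Q^{(a)}_m$, for $-1\le m\le t_an$, are any nonvanishing holomorphic functions that satisfy (2) for $0\le m<t_an$. Choose logarithms $q^{(a)}_m$ locally. Let $q^{(a)}(s)$ be the piecewise linear interpolation with $q^{(a)}(m/t_a)=q^{(a)}_m$. Put
$$U(s)=\sum_aq^{(a)}(s)\,\alpha_a,\qquad W_k=\sum_a\big(q^{(a)}_{t_ak}-q^{(a)}_{t_ak-1}\big)\alpha_a^\vee,\qquad v^{(a)}_m=q^{(a)}_{m-1}-2q^{(a)}_m+q^{(a)}_{m+1}.$$
By the description of the multiset, and since $C_{ba}/C_{ab}=t_b/t_a$, the $b$-th factor of $\Pi^{(a)}_m$ is $\exp\big(|C_{ab}|\,q^{(b)}(m/t_a)\big)$. Hence (2) reads
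$$1-e^{v^{(a)}_m}=\exp\big(-(\alpha_a^\vee\,|\,U(m/t_a))\big).\tag{7}$$
Define the *action*
$$\mathcal A_n=\sum_a\sum_{m=0}^{t_an-1}F\big(v^{(a)}_m\big)+\frac12\int_0^n|U'(s)|^2\,ds\ \in\ \mathbb C/4\pi^2\mathbb Z.$$

**Lemma 3.** *We have*
$$d\mathcal A_n=(W_n|dU(n))-(W_0|dU(0)).$$
*A change $\delta q$ of the logarithms changes $\mathcal A_n$ by $(\delta W_n|U(n))-(\delta W_0|U(0))$.*

*Proof.* The slope of $q^{(a)}(s)\alpha_a$ jumps by $v^{(a)}_m\alpha_a^\vee$ at $s=m/t_a$. So for any array $q$ and any continuous piecewise linear $Y:[0,n]\to\mathfrak h$, integration by parts gives
$$\sum_a\sum_{m=0}^{t_an-1}v^{(a)}_m\,(\alpha_a^\vee|Y(m/t_a))+\int_0^n(U'|Y')\,ds=(W_n|Y(n))-(W_0|Y(0)).\tag{8}$$
Taking $Y=dU$ and using (3) and (7) proves the first claim.

For the second, apply (8) to the array $\delta q$ with $Y=U$. By (3) and (7), the change in $\mathcal A_n$ is the stated expression plus $\frac12\int|\delta U'|^2$.

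Write $\delta U'=2\pi i\sum_ak_a(s)\alpha_a^\vee$. Each $k_a$ is an integer-valued step function with jumps in $t_a^{-1}\mathbb Z$. Then
$$\frac12\int|\delta U'|^2=-4\pi^2\Big(\sum_at_a\int k_a^2+\sum_{a<b}(\alpha_a^\vee|\alpha_b^\vee)\int k_ak_b\Big).$$
Here $\int k_ak_b\in\max(t_a,t_b)^{-1}\mathbb Z$. Also $(\alpha_a^\vee|\alpha_b^\vee)=t_bC_{ab}=t_aC_{ba}$ is divisible by $\max(t_a,t_b)$. So the extra term lies in $4\pi^2\mathbb Z$. ∎

## 3. A family of solutions

We return to the KR characters. Let $\mathcal R$ be the ring obtained from $\mathbb Z[P]$ by inverting $1-e^{\alpha}$ for all roots $\alpha$. Put
$$A_a=\prod_{\alpha>0}(1-e^{-\alpha})^{-(\alpha|\omega_a^\vee)}.$$

**Lemma 4.** *There are elements $c^{(a)}_{m,\mu}\in\mathcal R$, indexed by $m\in\mathbb Z$ and by $\mu$ in a finite subset of $\omega_a^\vee-\Gamma_+^\vee$, such that*
$$c^{(a)}_{m+t_a,\mu}=e^\mu c^{(a)}_{m,\mu},\qquad c^{(a)}_{m,\omega_a^\vee}=e^{m\omega_a}A_a,\qquad Q^{(a)}_m=\sum_\mu c^{(a)}_{m,\mu}\ \text{ for } m\gg0.$$

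Lee obtained expansions of this kind except at some nodes of $E_7$ and $E_8$ [L3]. The leading coefficient is the formula of Mukhin and Young [MY], established by Lee and Neguț [L4, Ne]. We give a uniform proof, which also controls the denominators. The link between Q-systems and affine Schubert varieties is familiar from [FL, CW].

*Proof.* Fix $a$ and write $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$.

*Step 1: a universal property.* For $m\ge1$ let $V_m$ be the graded limit of the KR module. It is a finite-dimensional graded $\mathfrak g[t]$-module with character $Q^{(a)}_m$. By Naoi [Na, Theorem B with $p=1$], it is presented by one generator $\xi$ of weight $m\omega_a$ and the following relations:

- $\xi$ is killed by $\mathfrak n_+[t]$, by $t\mathfrak h[t]$, by $t\mathfrak g_{-\alpha_a}[t]$, and by $\mathfrak g_{-\alpha_b}[t]$ for $b\ne a$;
- $(\mathfrak g_{-\alpha_a})^{m+1}\xi=0$.

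The subspaces in the first item, together with $\mathfrak h$, generate the Lie algebra
$$\mathfrak s=(\mathfrak h\oplus\mathfrak n_+)[t]\ \oplus\ \bigoplus_{\alpha>0}t^{(\alpha|\omega_a^\vee)}\mathfrak g_{-\alpha}[t].$$
Evaluation at $t=0$ maps $\mathfrak s$ onto the $a$-th maximal parabolic subalgebra, so $\omega_a$ is a character of $\mathfrak s$. In a finite-dimensional module the second relation follows from the others by $\mathfrak{sl}_2$ theory. Hence, for every finite-dimensional $\mathfrak g[t]$-module $E$,
$$\operatorname{Hom}_{\mathfrak g[t]}(V_m,E)=\operatorname{Hom}_{\mathfrak s}(\mathbb C_{m\omega_a},E).\tag{9}$$

*Step 2: geometric realization.* Let $G$ be the simply connected group of $\mathfrak g$, with maximal torus $T$. For a coweight $\mu$, let $p_\mu$ be the point $t^{-\mu}$ of the affine Grassmannian of the adjoint group. Let $X^\circ$ be the $G[[t]]$-orbit of $p=p_{\omega_a^\vee}$, and let $j:X^\circ\to X$ be its inclusion into its closure. We use these standard facts [Ku, Z]:

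- $X$ is a normal projective variety, and $X\setminus X^\circ$ has codimension at least two.
- For large $d$, $X^\circ=G_d/\Sigma$, where $G_d=G(\mathbb C[t]/t^d)$. The group $\Sigma$ is connected, has maximal torus $T$, and has Lie algebra the image of $\mathfrak s$.
- The level one line bundle $\mathcal O(1)$ is ample and equivariant. Its fibre at $p_\mu$ has weight $-\mu$.
- The orbits of the Iwahori subgroup lying over $\mathfrak h\oplus\mathfrak n_-$ pave $X$ by finitely many cells. Each cell is a linear representation of $T$ whose weights are roots. Its origin is a point $p_\mu$ with $\mu\in\omega_a^\vee-\Gamma^\vee_+$. The open cell has origin $p$ and tangent space $\mathfrak g[t]/\mathfrak s$.

Let $\mathcal M$ be the homogeneous line bundle on $X^\circ$ whose fibre at $p$ has weight $-\omega_a$. Take $d$ so large that $V_m$ is a $G_d$-module. For every finite-dimensional $G_d$-module $E$, Frobenius reciprocity and (9) give natural isomorphisms
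$$\operatorname{Hom}_{G_d}\big(E^*,H^0(X^\circ,\mathcal M^m)\big)=\operatorname{Hom}_\Sigma(E^*,\mathbb C_{-m\omega_a})=\operatorname{Hom}_{G_d}(E^*,V_m^*).$$
The space of sections is a union of finite-dimensional submodules. Therefore $H^0(X^\circ,\mathcal M^m)\cong V_m^*$.

By the first fact, $\mathcal F_m=j_*\mathcal M^m$ is coherent. Comparing weights at $p$ gives $\mathcal O(1)|_{X^\circ}=\mathcal M^{t_a}$, so $\mathcal F_{m+t_a}=\mathcal F_m\otimes\mathcal O(1)$. By Serre vanishing, the equivariant Euler characteristic of $\mathcal F_m$ equals $\operatorname{ch}V_m^*$ for $m\gg0$.

*Step 3: localization.* Let $K^T$ denote the Grothendieck group of $T$-equivariant coherent sheaves [CG, Ch. 5]. For a cell with weights $\gamma$, this group is freely generated over $\mathbb Z[P]$ by $[\mathcal O]$. By the Koszul resolution, the origin has class $\prod_\gamma(1-e^{-\gamma})[\mathcal O]$.

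The exact sequence for a closed subvariety and its complement now shows that the classes $[\mathcal O_{p_\mu}]$ span $K^T(X)\otimes\mathcal R$. Expand $[\mathcal F_m]$ in these classes for $0\le m<t_a$. Extend the expansions to all $m$ by tensoring with powers of $\mathcal O(1)$. Tensoring with $\mathcal O(1)$ multiplies $[\mathcal O_{p_\mu}]$ by $e^{-\mu}$.

Restriction to the open cell shows that the coefficient of $[\mathcal O_p]$ is
$$e^{-m\omega_a}\prod_{\alpha>0}(1-e^\alpha)^{-(\alpha|\omega_a^\vee)}.$$
Take Euler characteristics and apply the involution $e^\nu\mapsto e^{-\nu}$. This proves the lemma. ∎

For $x,y\in\mathfrak h$, with $e^{(\alpha|x)}\ne1$ for all roots $\alpha$, define
$$\mathbf Q^{(a)}_m(x,y)=\sum_\mu c^{(a)}_{m,\mu}(x)\,e^{(\mu|y)},\qquad m\in\mathbb Z.$$
Put $\epsilon_a=e^{-(\alpha_a^\vee|y)}$. Lemma 4 gives
$$\mathbf Q^{(a)}_m=e^{(\omega_a^\vee|y)+m(\omega_a|x)}A_a(x)\,H^{(a)}_m,\tag{10}$$
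where $H^{(a)}_m\in\mathcal R[\epsilon_1,\dots,\epsilon_r]$ has constant term $1$. In particular, $\mathbf Q^{(a)}_m(x,\cdot)$ is never identically zero. We also have, for $\nu\in P$,
$$\mathbf Q^{(a)}_{m+t_a}(x,y)=\mathbf Q^{(a)}_m(x,y+x),\qquad \mathbf Q^{(a)}_m(x,y+2\pi i\nu)=e^{2\pi i(\nu|\omega_a^\vee)}\,\mathbf Q^{(a)}_m(x,y).\tag{11}$$

**Proposition 5.**

- (a) *$\mathbf Q$ satisfies (2) for all $m\in\mathbb Z$.*
- (b) *$\mathbf Q^{(a)}_m(x,0)=Q^{(a)}_m(x)$ for all $m\ge-1$.*
- (c) *$\mathbf Q^{(a)}_m(x,y)=\mathbf Q^{(a)}_{-m}(-x,\ y+hx+2\pi i\rho)$.*

*Proof.* (a) The difference of the two sides of (2) is a finite sum $\sum_\nu D_\nu(x)e^{(\nu|y)}$ with $D_\nu\in\mathcal R$. By (11) and Lemma 4, it vanishes at $y=nx$ for all large $n$. Thus $\sum_\nu D_\nu e^{n\nu}=0$ for all large $n$. The Vandermonde determinant gives $D_\nu=0$.

(b) The claim holds for large $m$. Suppose it fails somewhere. Choose a failing index $(a,m-1)$, with $m\ge0$, for which $m/t_a$ is maximal. Every other index $(b,k)$ in the $(a,m)$ equation of (2) satisfies $(k+1)/t_b>m/t_a$, so the claim holds there. Since $Q^{(a)}_{m+1}\neq0$ in the domain $\mathcal R$, the equation forces the claim at $(a,m-1)$. This is a contradiction.

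(c) Call the right side $\widetilde{\mathbf Q}^{(a)}_m$. It satisfies (2), by the symmetry $m\mapsto-m$. It also satisfies the first identity of (11). By (1),
$$A_a(-x)=(-1)^{(2\rho|\omega_a^\vee)}e^{-h(\omega_a^\vee|x)}A_a(x).$$
Hence $\widetilde{\mathbf Q}$ also has the form (10), with polynomials $\widetilde H^{(a)}_m$ of constant term $1$.

For both $H$ and $\widetilde H$, the system (2) becomes
$$\frac{H^{(a)}_{m-1}H^{(a)}_{m+1}}{(H^{(a)}_m)^2}=1-\epsilon_a\,\gamma^{(a)}_m\,\frac{\Pi^{(a)}_m(H)}{(H^{(a)}_m)^2},$$
with the same coefficients $\gamma^{(a)}_m\in\mathcal R$.

Suppose $H$ and $\widetilde H$ agree in $\epsilon$-degrees below $d$, where $d\ge1$. Then the right sides agree through degree $d$. Let $\delta_m$ be the coefficient of a degree $d$ monomial $e^{-(\beta|y)}$ in $H^{(a)}_m-\widetilde H^{(a)}_m$. Comparing left sides gives $\delta_{m-1}-2\delta_m+\delta_{m+1}=0$, so $\delta_m$ is an affine function of $m$. By (11), $\delta_{m+t_a}=e^{-\beta}\delta_m$. Therefore
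$$0=\delta_{m+2t_a}-2\delta_{m+t_a}+\delta_m=(1-e^{-\beta})^2\delta_m,$$
and $\delta_m=0$. Induction on $d$ proves (c). ∎

**Proof of Theorem 2.** Consider the convex open set
$$B=\{x\in\mathfrak h:\ -2\pi<\operatorname{Im}(\alpha|x)<0\ \text{ for all }\alpha>0\}.$$
It contains $x_\Lambda$, because $0<(\alpha|\Lambda+\rho)\le\ell+h-1$ for $\alpha>0$. Elements of $\mathcal R$ are holomorphic on $B$ and on $-B$.

Put $x=x_\Lambda$, so that $(\ell+h)x+2\pi i\rho=-2\pi i\Lambda$. Proposition 5 and (11) give
$$Q^{(a)}_{\ell_a-m}(x)=\mathbf Q^{(a)}_{-m}(x,\ell x)=\mathbf Q^{(a)}_m(-x,-2\pi i\Lambda)=e^{-2\pi i(\Lambda|\omega_a^\vee)}Q^{(a)}_m(-x).$$
Since $x$ is purely imaginary, $Q^{(a)}_m(-x)=\overline{Q^{(a)}_m(x)}$. ∎

## 4. The flat section

Let $M=B\times\mathfrak h$, a contractible manifold, and let $\tau(x,y)=(x,y+x)$. For $n\ge0$, let $M_n\subset M$ be the set where $\mathbf Q^{(a)}_m\ne0$ for all $a$ and $-1\le m\le t_an$. It is the complement of an analytic hypersurface, hence connected.

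We apply §2 to $\mathbf Q$. On $M_0$ write $U=U(0)$ and $W=W_0$. The function $U$ is defined modulo $2\pi i\Gamma$, and $W$ is defined modulo $2\pi i\Gamma^\vee$. By (11), $U(n)$ and $W_n$ are branches of $U\circ\tau^n$ and $W\circ\tau^n$. Put
$$\eta=(W|dU)-(x|dy).$$

**Definition.** A *potential* on an open set $O\subset M_0$ is a holomorphic function $S(x,y;W)$, with values in $\mathbb C/4\pi^2\mathbb Z$, on the covering of $O$ given by the choices of $W$, such that
$$dS=\eta,\qquad S(x,y;W+2\pi i\beta)=S(x,y;W)+2\pi i(\beta|U)\quad(\beta\in\Gamma^\vee).\tag{12}$$

Two potentials on a connected set $O$ differ by a constant, because their difference descends to $O$ and has zero differential.

*Relation with [FN].* The Chern–Simons line bundle $\mathcal L$ has a frame $\hat\tau_0$ over the space of logarithms $(u_1,u_2)$. The frame $\sigma=e^{-u_1u_2/4\pi i}\hat\tau_0$ has connection form $-u_2\,du_1/2\pi i$. It is multiplied by $e^{-k_2u_1}$ when each $u_j$ is increased by $2\pi ik_j$. So (3) says that $e^{-F(u_2)/2\pi i}\sigma$ is a flat section over the curve $e^{u_1}+e^{u_2}=1$. In the same way, a potential gives a flat section of
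$$\bigotimes_a\big(e^{-(\alpha_a^\vee|U)},\,e^{(\omega_a|W)}\big)^*\mathcal L$$
after $(x|dy)/2\pi i$ is subtracted from the connection. The proofs below use only (12).

**Logarithms near infinity.** Fix a branch on $B$ of
$$b(x)=-\sum_{\alpha>0}\alpha\log\big(1-e^{-(\alpha|x)}\big).$$
Let $x$ range over a relatively compact ball in $B$, and let all $\operatorname{Re}(\alpha_a^\vee|y)$ be large. By (10), for any fixed finite range of $m$ we may take
$$q^{(a)}_m=(\omega_a^\vee|y+b(x))+m(\omega_a|x)+\operatorname{Log}H^{(a)}_m.$$
With these logarithms $W_n=W\circ\tau^n$, and
$$U=y+b(x)+O(\epsilon),\quad W=x+O(\epsilon),\quad U'(s)=x+O(\epsilon),\quad v^{(a)}_m=O(\epsilon).\tag{13}$$
Here $O(\epsilon)$ denotes a convergent power series in $\epsilon$ with no constant term and with coefficients holomorphic in $x$.

**Lemma 6 (flatness).** *We have $d\eta=0$. Hence a potential exists on every simply connected open subset of $M_0$.*

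*Proof.* The form $\Omega=d\eta$ is single-valued on $M_0$. By Lemma 3,
$$\tau^*\eta-\eta=d\big(\mathcal A_1-\tfrac12|x|^2\big)$$
on $M_1$. So $\tau^*\Omega=\Omega$.

The form $(x|db)$ is closed, since it is a sum of forms each depending on a single variable $(\alpha|x)$. Thus (13) gives an expansion near infinity with no constant term,
$$\Omega=\sum_{0\ne\beta\in\Gamma^\vee_+}e^{-(\beta|y)}\,\Omega_\beta ,$$
where the coefficients of each $\Omega_\beta$ depend only on $x$. Invariance gives $\tau^*\Omega_\beta=e^{(\beta|x)}\Omega_\beta$.

At fixed $x$, the operator $\tau^*$ acts on such forms by the substitution $dy\mapsto dy+dx$, which is unipotent. So $\Omega_\beta=0$ wherever $e^{(\beta|x)}\ne1$, and hence identically. Since $M_0$ is connected, $\Omega=0$.

On a simply connected open set, integrate $\eta$ for one branch of $W$. Then use (12) to define $S$ for the other branches. ∎

**Proposition 7 (trivial holonomy).** *There is a potential $S$ on all of $M_0$. It satisfies*
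$$S(x,y+2\pi i\nu;W)=S(x,y;W)\qquad(\nu\in P).\tag{14}$$
*For $n\ge1$ and every choice of logarithms on $M_n$, it also satisfies*
$$\mathcal A_n=S(x,y+nx;W_n)-S(x,y;W_0)+\tfrac n2|x|^2.\tag{15}$$

*Proof.* For a potential $S$ on $O$, put
$$T_nS=S(x,y+nx;W_n)-\mathcal A_n+\tfrac n2|x|^2 .$$
By Lemma 3 and (12), $d(T_nS)=\eta$, and a change of logarithms changes $T_nS$ by $(\delta W_0|U(0))$. So $T_nS$ depends on the logarithms only through $W_0$, and it is a potential on $M_n\cap\tau^{-n}O$.

*Existence.* By Lemma 6, analytic continuation of potentials defines a homomorphism $\pi_1(M_0)\to\mathbb C/4\pi^2\mathbb Z$. We must show that it is zero. Since $M$ is simply connected, it suffices to check one meridian around each irreducible component $D$ of $M\setminus M_0$.

We claim that $\tau^np\in M_0$ for some $p\in D$ and some $n\ge1$. The hypersurface $M\setminus M_0$ is the zero set of the finite sum
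$$\Theta=\prod_a\mathbf Q^{(a)}_{-1}\mathbf Q^{(a)}_0=\sum_\nu\Theta_\nu(x)e^{(\nu|y)}.$$
By (10), its leading coefficient vanishes nowhere on $B$. If the claim fails, then $\Theta(x,y+nx)=0$ for all $(x,y)\in D$ and $n\ge1$. By the Vandermonde determinant, $D$ then lies in the hypersurface
$$\prod_{\nu\ne\nu'}\big(e^{(\nu|x)}-e^{(\nu'|x)}\big)=0 .$$
So $D$ is a component of that hypersurface, and it contains a whole fibre $\{x\}\times\mathfrak h$. But $\Theta(x,\cdot)$ is not identically zero. This proves the claim.

Choose a ball $O$ around $p$ with $\tau^nO\subset M_0$, and choose a potential $S'$ on $\tau^nO$. Then $T_nS'$ is a potential on $O\cap M_n$. This set contains a meridian of $D$: take a small transverse circle at a point of $D\cap O$ where $M\setminus M_n$ is smooth. The monodromy around $D$ is therefore zero, and $S$ exists.

*The identities.* By (11), translating $y$ by $2\pi i\nu$ preserves $M_0$ and the set of choices of $W$, and it shifts $U$ by $2\pi i\nu$. This preserves (12), because $(\Gamma^\vee|P)\subset\mathbb Z$. So both sides of (14) are potentials, and they differ by a constant. Likewise $T_nS-S$ is constant on $M_n$.

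To find the two constants, fix $x$, put $y=s\rho$, and let $s\to+\infty$. Use the logarithms (13). The restriction of $\eta$ to $\{x\}\times\mathfrak h$ is $O(\epsilon)$. Hence, on this branch, $S(x,y+y')-S(x,y)\to0$ for every fixed $y'\in\mathfrak h$.

Taking $y'=2\pi i\nu$ proves (14), since this branch of $W$ depends only on $x$ and $\epsilon$. By (13) and $F(0)=0$, we have $\mathcal A_n\to\frac n2|x|^2$. Taking $y'=nx$ then gives $T_nS-S\to0$, which proves (15). ∎

## 5. Two Lagrangians

Consider two copies of $B$ inside $M$:
$$Z_+=\{y=0\},\qquad Z_-=\{y=-hx-2\pi i\rho\}.$$
By Proposition 5(b) and (c), for every $a$,
$$\mathbf Q^{(a)}_0=1,\ \ \mathbf Q^{(a)}_{-1}=0\ \text{ on }Z_+,\qquad\qquad \mathbf Q^{(a)}_0=1,\ \ \mathbf Q^{(a)}_{1}=0\ \text{ on }Z_-.\tag{16}$$
Neither submanifold is contained in $M_0$, so we regularize $S$. The $m=0$ case of (2) gives
$$\phi_a:=e^{-(\alpha_a^\vee|U)}=\prod_b\big(\mathbf Q^{(b)}_0\big)^{-C_{ab}}=1-\frac{\mathbf Q^{(a)}_{-1}\mathbf Q^{(a)}_1}{(\mathbf Q^{(a)}_0)^2}.$$
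Let $N\subset M$ be the open set where $\mathbf Q^{(a)}_0\neq0$ and $|\phi_a-1|<1$ for all $a$. It contains $Z_\pm$ and is invariant under translation of $y$ by $2\pi iP$. On $N$,
$$u_a:=\operatorname{Log}\phi_a=\kappa_a\,\mathbf Q^{(a)}_{-1}\mathbf Q^{(a)}_1\tag{17}$$
with $\kappa_a$ holomorphic. Write $W=\sum_aw_a\alpha_a^\vee$, so that $e^{w_a}=\mathbf Q^{(a)}_0/\mathbf Q^{(a)}_{-1}$. On $N\cap M_0$ put
$$S^\circ=S+\sum_aw_au_a .$$
By (12), this function does not depend on the choice of $W$.

**Lemma 8.** *The function $S^\circ$ extends holomorphically to $N$ and is invariant under translation of $y$ by $2\pi iP$. After adding a constant to $S$,*
$$S^\circ=0\ \text{ on }Z_+,\qquad\quad S^\circ=\frac h2|x|^2+\frac{\pi^2}6\dim\mathfrak g\ \text{ on }Z_-.$$

*Proof.* Since $(W|dU)=-\sum_aw_a\,du_a$, we have $dS^\circ=\sum_au_a\,dw_a-(x|dy)$. By (17),
$$u_a\,dw_a=\kappa_a\mathbf Q^{(a)}_1\Big(\mathbf Q^{(a)}_{-1}\,d\log\mathbf Q^{(a)}_0-d\mathbf Q^{(a)}_{-1}\Big).\tag{18}$$
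So $dS^\circ$ extends to a closed holomorphic form on $N$. On a ball in $N$, a primitive of this form differs from $S^\circ$ by a constant, because the complement of a hypersurface in the ball is connected. This gives the extension. Invariance follows from (14).

By (16), the form (18) pulls back to zero on both $Z_+$ and $Z_-$. So $dS^\circ$ restricts to $0$ on $Z_+$ and to $h(x|dx)$ on $Z_-$. Normalize $S$ so that $S^\circ=0$ on $Z_+$.

The point $x_*=-2\pi i\rho/h$ lies in $B$, because $0<(\alpha|\rho)\le h-1$ for $\alpha>0$. The point $(x_*,0)$ lies on both $Z_+$ and $Z_-$. Hence $S^\circ=\frac h2(|x|^2-|x_*|^2)$ on $Z_-$. Finally, by (1),
$$-\frac h2|x_*|^2=\frac{2\pi^2|\rho|^2}{h}=\frac{\pi^2}6\dim\mathfrak g.\qquad∎$$

## 6. Proof of Theorem 1

Normalize $S$ as in Lemma 8. Let $z$ be regular with $x=x_z\in B$, and fix a branch $(v,w)$ at $z$.

*Step 1: the dilogarithm sum is an action.* There are unique logarithms $q^{(a)}_m$ of $Q^{(a)}_m(x)$, for $0\le m\le\ell_a$, that have second differences $v^{(a)}_m$ and satisfy
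$$q^{(a)}_0=0,\qquad q^{(a)}_{\ell_a}-q^{(a)}_{\ell_a-1}=w_a .$$
Conversely, every choice of logarithms with $q^{(a)}_0=0$ gives a branch. In the notation of §2,
$$W_\ell=\sum_aw_a\alpha_a^\vee,\qquad U'(s)=W_\ell-\sum_Jv^{(a)}_m\,\alpha_a^\vee\,\mathbf 1_{s<m/t_a}.$$
Integrating over $[0,\ell]$ and comparing with (5), we obtain
$$\sum_aq^{(a)}_{\ell_a}\alpha_a=U(\ell)=-2\pi i\lambda.\tag{19}$$

Split $U'$ into its mean $U(\ell)/\ell$ and a part of mean zero. For $s_1,s_2\in[0,\ell]$,
$$\int_0^\ell\Big(\mathbf 1_{s<s_1}-\frac{s_1}\ell\Big)\Big(\mathbf 1_{s<s_2}-\frac{s_2}\ell\Big)ds=\min(s_1,s_2)-\frac{s_1s_2}\ell .$$
It follows that $\frac12\int_0^\ell|U'|^2=\frac12v^TKv-2\pi^2|\lambda|^2/\ell$. Therefore
$$\Phi:=\sum_JF\big(v^{(a)}_m\big)+\frac12\int_0^\ell|U'|^2\,ds=\frac{\pi^2}6c-\frac{2\pi^2|\lambda|^2}{\ell}.$$
Using the last identity of (1), the definition (6) becomes
$$4\pi^2\mathcal N=\frac{\pi^2}6(\dim\mathfrak g-r)+\frac{\ell+h}2|x|^2-\Phi.\tag{20}$$

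*Step 2: the limit onto $Z_+$.* Keep $x$ fixed, and let $y\to0$ through points with $(x,y)\in M_\ell$. This is possible because no $\mathbf Q^{(a)}_m(x,\cdot)$ vanishes identically. Continue the logarithms $q^{(a)}_m$, for $0\le m\le\ell_a$, to small $y$. Take $q^{(a)}_{-1}=\operatorname{Log}\mathbf Q^{(a)}_{-1}$.

By (16), $\operatorname{Re}v^{(a)}_0\to-\infty$ with bounded imaginary part. So $F(v^{(a)}_0)\to\pi^2/6$, and $\mathcal A_\ell\to\Phi+r\pi^2/6$.

By (17) and the limit $\zeta\operatorname{Log}\zeta\to0$ as $\zeta\to0$, the difference $S^\circ(x,y)-S(x,y;W_0)$ tends to zero. Hence $S(x,y;W_0)\to S^\circ(x,0)=0$.

Since $z$ is regular, $(x,\ell x)\in M_0$. Passing to the limit in (15) gives
$$\Phi+\frac{r\pi^2}6=S(x,\ell x;W_\ell)+\frac\ell2|x|^2.$$
Together with (20), this yields
$$4\pi^2\mathcal N\equiv\frac h2|x|^2+\frac{\pi^2}6\dim\mathfrak g-S(x,\ell x;W_\ell)\pmod{4\pi^2}.\tag{21}$$

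*Step 3: evaluation on $Z_-$.* We have $\ell x_\Lambda=-hx_\Lambda-2\pi i\rho-2\pi i\Lambda$. So $(x_\Lambda,\ell x_\Lambda)$ is a $2\pi iP$-translate of a point of $Z_-$. By Lemma 8, the function
$$\Psi(x)=\frac h2|x|^2+\frac{\pi^2}6\dim\mathfrak g-S^\circ(x,\ell x)$$
is holomorphic near $x_\Lambda$ and vanishes at $x_\Lambda$. This holds whether or not $\Lambda$ is regular.

For regular $z$ near $\Lambda$, equations (21), (17) and (11) give
$$4\pi^2\mathcal N\equiv\Psi(x)+\sum_aw_a\,\kappa_a(x,\ell x)\,Q^{(a)}_{\ell_a-1}(x)\,Q^{(a)}_{\ell_a+1}(x)\pmod{4\pi^2}.\tag{22}$$

*Step 4: regular weights.* Suppose $\Lambda$ is regular, and take $z=\Lambda$. By Theorem 2, $Q^{(a)}_{\ell_a+1}(x_\Lambda)=0$. So the right side of (22) vanishes for every branch, and $\mathcal N=0$ in $\mathbb C/\mathbb Z$.

By Theorem 2 again, as the branch varies, $q^{(a)}_{\ell_a}$ ranges over $-2\pi i\big((\Lambda|\omega_a^\vee)+\mathbb Z\big)$, independently for each $a$. By (19), $\lambda$ ranges over exactly $\Lambda+\Gamma$. This proves part 1.

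*Step 5: arbitrary weights.* Use the principal branch, and let $z\to\Lambda$ through regular points. By Theorem 2, $Q^{(a)}_{\ell_a}(x)$ has a nonzero limit. Since $\zeta\operatorname{Log}\zeta$ is bounded on bounded sets, $w_aQ^{(a)}_{\ell_a-1}(x)$ stays bounded. Also $Q^{(a)}_{\ell_a+1}(x)\to0$. So (22) shows that the distance from $\mathcal N_0(z)$ to $\mathbb Z$ tends to zero.

It remains to prove boundedness. The functions $e^{(\omega_a|x)}$ are local coordinates near $x_\Lambda$, and the characters are Laurent polynomials in them. Take a coordinate ball so small that $\mathcal N_0$ is within $1/4$ of $\mathbb Z$ at all its regular points.

Partition those points according to which of the functions $1-f^{(a)}_m$, $Q^{(a)}_{\ell_a-1}$ and $Q^{(a)}_{\ell_a}$ take negative real values. The parts are real semialgebraic sets, so they have finitely many connected components in total. On each component $\mathcal N_0$ is continuous, and so it stays within $1/4$ of a single integer. Thus $\mathcal N_0$ is bounded, and it converges to that integer as $z\to\Lambda$ within the component. This proves part 2. ∎

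**Example.** Take $\mathfrak g=\mathfrak{sl}_2$, $\ell=3$ and $\Lambda=\omega_1$. Let $\varphi$ be the golden ratio. Then $(Q_1,Q_2,Q_3)=(\varphi^{-1},-\varphi^{-1},-1)$ and $f_1=f_2=\varphi^2$. On the principal branch, $v_1=v_2=\log\varphi+\pi i$ and $\lambda=3\omega_1$. The classical value of $\mathrm{Li}_2(\varphi^{-2})$ gives
$$F(v_1)=\tfrac{4\pi^2}{15}-\log^2\varphi-2\pi i\log\varphi .$$
Hence $\frac{\pi^2}6c=2F(v_1)+2v_1^2=-\frac{22\pi^2}{15}$, so $c=-\frac{44}5$. The central charge is $\frac45$ and $\Delta^\Lambda_\lambda=-\frac35$. Thus $\mathcal N_0(\Lambda)=1$.
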